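\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sm}{\mathsf m}
\newcommand{\hf}{\tfrac12}
\newcommand{\Ftop}{F^{\mathrm{top}}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Classification of tame Gelfand-Tsetlin modules]{Frozen entries and the classification of tame Gelfand-Tsetlin $\gl_n$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible $\gl_n$-modules on which the Gelfand-Tsetlin subalgebra is diagonalizable, with no restriction on their characters. All of them have simple spectrum. Each has a basis of tableaux in which some entries are frozen, and the action is given by a reduced form of the Gelfand-Tsetlin formulas. For non-critical modules this yields an existence criterion and a conjecture of Futorny, Ramirez and Zhang. The uniqueness theorem for non-critical modules does not extend to tame ones: for regular central characters, the largest number of irreducible tame modules sharing a character is exactly $2^{\lfloor n/3\rfloor}$.
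\end{abstract}

\maketitle

\section{Introduction}

The bases of Gelfand and Tsetlin \cite{GT} diagonalize a maximal commutative subalgebra $\Gamma$ of $U=U(\gl_n)$ on every irreducible finite dimensional module. Modules on which $\Gamma$ is locally finite are called \emph{Gelfand-Tsetlin modules} \cite{DFO}, and those on which it is diagonalizable are called \emph{tame}. The irreducible Gelfand-Tsetlin modules were parametrized by means of KLRW algebras in \cite{KTWWY}, \cite{Web}, and their multiplicities can be computed by an algorithm \cite{SW}. Our subject is a question that this parametrization does not answer directly: which of them are tame, and what do the tame ones look like?

Fix $n\geq 2$. The maximal ideals $\sm_L$ of $\Gamma$ are labelled by tableaux $L=(l_{ki})_{1\leq i\leq k\leq n}$ of complex numbers, taken up to permutations within the rows. We use the shifted coordinates
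$$x_{ki}=l_{ki}+\tfrac k2$$
and call these numbers the \emph{entries} of $L$. Row $n$ is the \emph{top row}, and row $0$ is empty. A tableau is \emph{critical} if some row other than the top one has a repeated entry. A module is \emph{non-critical} if no critical tableau occurs in its support.

Futorny, Grantcharov and Ramirez \cite{FGR} proved that an irreducible non-critical module is tame, has multiplicities one, and is determined among such modules by any one of its characters. A large family of non-critical modules, the \emph{relation modules}, was constructed by Futorny, Ramirez and Zhang \cite{FRZ}; see also \cite{CPR}. Conjecture 1 of \cite{FRZ} predicts that this family contains every irreducible module with multiplicities one which has a basis of non-critical tableaux and the standard action. Critical tame modules exist already for $n=3$, and neither paper covers them.

We treat all tame modules. To state the result, let $F$ be a \emph{subtableau} of $L$, that is, a choice of a submultiset in each row which includes the whole top row. The entries in $F$ are \emph{frozen} and the other entries are \emph{mobile}. Let $F_k(u)$ and $M_k(u)$ be the monic polynomials whose roots are the frozen and the mobile entries of row $k$, and put
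$$P_k(u)=\frac{F_{k+1}(u)F_{k-1}(u)}{F_k(u-\hf)F_k(u+\hf)},\qquad 1\leq k\leq n-1.$$
We call $F$ \emph{dominant} if all $P_k$ are polynomials. In this case the roots of $P_kM_{k+1}M_{k-1}$, counted with multiplicity, are the \emph{separators} of row $k$. The pair $(L,F)$ is \emph{admissible} if $F$ is dominant and the following holds.

\smallskip
\begin{quote}
Whenever two mobile entries $y,y'$ of a row satisfy $y'-y\in\Z_{\geq0}$, at least two separators of that row lie in $\{y+\hf,y+\frac32,\ldots,y'-\hf\}$.
\end{quote}
\smallskip

\noindent In particular the mobile entries of a row are distinct, although they may coincide with frozen ones.

Let $\cB(L,F)$ be the set of tableaux obtained from $L$ by adding integers to the mobile entries so that no mobile entry passes a separator. That is, the difference between a mobile entry of row $k$ and a root of $P_k$, or a mobile entry of row $k\pm1$, must keep its sign whenever it lies in $\hf+\Z$. Let $V(L,F)$ be the vector space with basis $T(R)$, $R\in\cB(L,F)$. We let $\Gamma$ act on $T(R)$ through $\Gamma/\sm_R$ and set
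\begin{equation}\label{formulas}
\begin{split}
E_{k,k+1}T(R)&=-\sum_y\frac{P_k(y+\hf)M_{k+1}(y+\hf)}{M_k'(y)}\,T(R+\delta_y),\\
E_{k+1,k}T(R)&=\sum_y\frac{M_{k-1}(y-\hf)}{M_k'(y)}\,T(R-\delta_y).
\end{split}
\end{equation}
Here the $M_j$ are those of $R$, and $y$ runs over the mobile entries of row $k$. The tableau $R\pm\delta_y$ has $y\pm1$ in place of $y$, and tableaux outside $\cB(L,F)$ count as zero. For the subtableau $\Ftop$ consisting of the top row alone, these are the classical Gelfand-Tsetlin formulas.

Finally, let $\cF(L)$ be the set of those $F$ which are maximal among the dominant subtableaux of $L$ and for which $(L,F)$ is admissible.

\medskip
\noindent{\bf Main Theorem.} \emph{Let $L$ be an arbitrary tableau.}
\begin{itemize}
\item[(i)] \emph{All Gelfand-Tsetlin multiplicities of an irreducible tame $\gl_n$-module are at most $1$.}
\item[(ii)] \emph{If $(L,F)$ is admissible, then \eqref{formulas} makes $V(L,F)$ an irreducible tame module. The map $F\mapsto V(L,F)$ is a bijection from $\cF(L)$ onto the set of isomorphism classes of irreducible tame modules having $L$ in their support.}
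\item[(iii)] \emph{The tableau $L$ lies in the support of an irreducible non-critical module if and only if $(L,\Ftop)$ is admissible. In that case $V(L,\Ftop)$ is the only irreducible tame module having $L$ in its support.}
\item[(iv)] \emph{We have $|\cF(L)|\leq2^{\lfloor n/2\rfloor}$. If the entries of the top row are distinct, then $|\cF(L)|\leq 2^{\lfloor n/3\rfloor}$, and this bound is attained for every $n$.}
\end{itemize}
\medskip

Thus the multiplicity one theorem of \cite{FGR} holds for all irreducible tame modules, while the uniqueness theorem fails for every $n\geq3$ once ``non-critical'' is replaced by ``tame''. Part (iii) implies the conjecture of \cite{FRZ} (Corollary \ref{cor-relation}). Parts (i)--(iii) give a complete classification, but one numerical question remains: we have not decided whether the bound $2^{\lfloor n/3\rfloor}$ also holds when the top row has repeated entries.

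As in \cite{FGR}, we work with generators of $U$ that come from the Yangian. Several other ingredients have precedents. Nazarov and Tarasov \cite{NT} classified the finite dimensional irreducible tame modules of the Yangian of $\gl_n$ and showed that they have simple spectrum; see \cite{BM} for type $B$. Those results rest on highest weights, which our modules need not have. The decomposition of the Drinfeld generators in Section \ref{sec-quiver} is familiar from the theory of $q$-characters \cite{You}, and \eqref{formulas} has the shape of the operators of \cite{GKLO}. The condition on two separators is an analogue of the one of Kleshchev and Ram \cite{KR} for homogeneous representations. The rescaling in Lemma \ref{lem-poles} imitates the grading of KLRW algebras.

Section \ref{sec-gt} fixes notation and states the two results on Gelfand-Tsetlin modules that we use. Section \ref{sec-quiver} describes tame modules in terms of a quiver. In Section \ref{sec-irr} we prove multiplicity one and find the frozen entries of an irreducible tame module. The classification is completed in Section \ref{sec-class}, and the bounds are proved in Section \ref{sec-count}.

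\section{Tame Gelfand-Tsetlin modules}\label{sec-gt}

The algebra $\Gamma$ is generated by the centers of $U(\gl_1)\subset\cdots\subset U(\gl_n)$. Let $A_k(u)$ be the shifted Capelli determinant of $\gl_k$, normalized to act on a $\gl_k$-module of highest weight $\lambda$ by $\prod_i(u-\lambda_i+i-1-\frac k2)$, and put $A_0=1$. The non-leading coefficients of $A_1,\ldots,A_n$ freely generate $\Gamma$. The ideal $\sm_L$ is defined by
$$A_k(u)\equiv A_k^L(u):=\prod_{i=1}^k(u-x_{ki})\pmod{\sm_L}.$$
We write $L(k,x)$ for the number of entries of row $k$ equal to $x$, and use the same notation for subtableaux.

For a Gelfand-Tsetlin module $V$, let $V_L$ be the space of vectors killed by a power of $\sm_L$. Its dimension is the \emph{multiplicity} of $L$, and the \emph{support} of $V$ is the set of $L$ with $V_L\neq0$. Thus $V$ is tame if $\sm_LV_L=0$ for all $L$. All tableaux in the support of an irreducible module have the same top row. The entries of this row are distinct exactly when the central character is regular.

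\begin{theorem}\label{thm-known}
\begin{itemize}
\item[(i)] {\rm(\cite{Ovs}, \cite{FO})} For each $L$ there are only finitely many isomorphism classes of irreducible Gelfand-Tsetlin modules $V$ with $V_L\neq0$, and $\dim V_L<\infty$ for each of them.
\item[(ii)] {\rm(\cite{FGR})} An irreducible non-critical Gelfand-Tsetlin module is tame.
\end{itemize}
\end{theorem}

Part (ii) of this theorem is needed only for Main Theorem (iii).

\section{The quiver of sites}\label{sec-quiver}

\subsection{Drinfeld generators}
Put $c_{kk}=1$, $c_{k,k\pm1}=-\hf$, and $c_{kl}=0$ otherwise. The Yangian $Y(\mathfrak{sl}_n)$ has generators $\kappa_{kr},\xi^\pm_{kr}$, where $1\leq k\leq n-1$ and $r\geq0$. Writing $\{x,y\}=xy+yx$, its defining relations \cite{D} are
\begin{gather}
[\kappa_{kr},\kappa_{lq}]=0,\qquad[\xi^+_{kr},\xi^-_{lq}]=\delta_{kl}\kappa_{k,r+q},\tag{Y1}\\
[\kappa_{k0},\xi^\pm_{lq}]=\pm2c_{kl}\xi^\pm_{lq},\quad
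[\kappa_{k,r+1},\xi^\pm_{lq}]-[\kappa_{kr},\xi^\pm_{l,q+1}]=\pm c_{kl}\{\kappa_{kr},\xi^\pm_{lq}\},\tag{Y2}\\
[\xi^\pm_{k,r+1},\xi^\pm_{lq}]-[\xi^\pm_{kr},\xi^\pm_{l,q+1}]=\pm c_{kl}\{\xi^\pm_{kr},\xi^\pm_{lq}\},\tag{Y3}\\
[\xi^\pm_{kr},\xi^\pm_{lq}]=0\quad\text{if }|k-l|>1,\tag{Y4}\\
[\xi^\pm_{kr},[\xi^\pm_{kr'},\xi^\pm_{lq}]]+[\xi^\pm_{kr'},[\xi^\pm_{kr},\xi^\pm_{lq}]]=0\quad\text{if }|k-l|=1.\tag{Y5}
\end{gather}
We need the following standard facts. They can be found in \cite[Chapters 1 and 3]{Mol} and \cite[Section 5]{BK}, up to the substitution $u\mapsto-u$ and the labelling of $\xi^\pm$.

The Yangian $Y(\gl_n)$, with its usual generators $t_{ij}^{(r)}$, $r\geq1$, is the tensor product of its center and $Y(\mathfrak{sl}_n)$. The center and the $\kappa_{kr}$ generate a commutative subalgebra $\mathcal A$ which contains all $t_{11}^{(r)}$. The $t_{ij}^{(1)}$ span a copy of $\gl_n$, and for each $r$ the $t_{ij}^{(r)}$ span a copy of its adjoint module. The evaluation homomorphism $\phi:Y(\gl_n)\to U$ sends $t_{ij}^{(1)}$ to $E_{ij}$ and kills $t_{ij}^{(r)}$ for $r\geq2$. It maps the center to the center and $\mathcal A$ onto $\Gamma$. Moreover $\phi(\xi^+_{k0})=E_{k,k+1}$, $\phi(\xi^-_{k0})=E_{k+1,k}$, and
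$$\phi\Big(1+\sum_{r\geq0}\kappa_{kr}u^{-r-1}\Big)=\psi_k(u):=\frac{A_{k+1}(u)A_{k-1}(u)}{A_k(u-\hf)A_k(u+\hf)}.$$
Let $\psi_k^L(u)$ be the rational function obtained by replacing each $A_j$ by $A_j^L$.

\subsection{Sites and poles}
A \emph{site} is a pair $s=(k,z)$ with $1\leq k\leq n-1$ and $z\in\C$. It is surrounded by the four positions
$$s^l=(k,z-\hf),\quad s^r=(k,z+\hf),\quad s^u=(k+1,z),\quad s^d=(k-1,z).$$
The tableau $L+s$ is obtained from $L$ by moving one entry from $s^l$ to $s^r$, and $L-s$ by moving one from $s^r$ to $s^l$. If there is no entry to move, we put $V_{L\pm s}=0$. The order of the pole of $\psi_k^L$ at $z$ is
$$p_L(s)=L(s^l)+L(s^r)-L(s^u)-L(s^d).$$
We call $s$ a \emph{pole} of $L$ if $p_L(s)>0$, and denote the residue of $\psi^L_k$ at $z$ by $\rho_L(s)$.

Consider the three \emph{directions}
$$\alpha=(0,1),\qquad\beta=(1,-\hf),\qquad\gamma=(-1,-\hf).$$
Up to a scalar, the only linear relation among them is $\alpha+\beta+\gamma=0$. Draw an arrow $s\to t$ if $t-s$ is a direction, and call two sites \emph{adjacent} if an arrow joins them. Three pairwise adjacent sites form an oriented \emph{triangle}
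\begin{equation}\label{triangle}
s=(k,z)\ \to\ s'=(k,z+1)\ \to\ t=(k\pm1,z+\hf)\ \to\ s.
\end{equation}
Put $\omega(s,t)=1$ if $s\to t$, $\omega(s,t)=-1$ if $t\to s$, and $\omega(s,t)=0$ otherwise. Then
\begin{equation}\label{change}
p_{L\pm s}(t)=p_L(t)\pm\omega(s,t).
\end{equation}
For distinct non-adjacent sites $s=(k,z)$ and $t=(l,w)$ define the nonzero number
$$\lambda_{st}=\frac{z-w+c_{kl}}{z-w-c_{kl}}\qquad(\lambda_{st}=1\text{ if }c_{kl}=0).$$

\subsection{Relations}

\begin{proposition}\label{prop-dict}
Let $V=\bigoplus_LV_L$ be a vector space graded by tableaux with a fixed top row. The $U$-module structures on $V$ with $\sm_LV_L=0$ for all $L$ correspond bijectively to the families of operators $e_s,f_s$, indexed by sites, such that $e_sV_L\subset V_{L+s}$, $f_sV_L\subset V_{L-s}$, and the following hold.
\begin{itemize}
\item[(R1)] If $V_L\neq0$, then $p_L(s)\leq1$ for all $s$, and $[e_s,f_t]=\delta_{st}\rho_L(s)$ on $V_L$.
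\item[(R2)] We have $e_s^2=f_s^2=0$. If $s\to t$, then $e_se_t=f_tf_s=0$. If $s,t$ are distinct and not adjacent, then $e_se_t=\lambda_{st}e_te_s$ and $f_tf_s=\lambda_{st}f_sf_t$.
\item[(R3)] For each triangle \eqref{triangle},
$$e_{s'}e_se_t-2e_se_te_{s'}+e_te_{s'}e_s=0=f_tf_sf_{s'}-2f_{s'}f_tf_s+f_sf_{s'}f_t.$$
\end{itemize}
The correspondence is given by $E_{k,k+1}=\sum_ze_{(k,z)}$ and $E_{k+1,k}=\sum_zf_{(k,z)}$.
\end{proposition}

\begin{proof}
Let $\kappa_{kr}$ act on $V_L$ by the corresponding coefficient of $\psi_k^L$. We first show that operators $\xi^\pm_{kr}$ satisfy (Y2) if and only if they have the form
\begin{equation}\label{modes}
\xi^+_{kr}=\sum_zz^re_{(k,z)},\qquad\xi^-_{kr}=\sum_zz^rf_{(k,z)},
\end{equation}
with $e_sV_L\subset V_{L+s}$ and $f_sV_L\subset V_{L-s}$.

Let $X_q:V_L\to V_R$ be the component of $\xi^+_{lq}$, and suppose that some $X_q$ is nonzero. Relation (Y2) with $k=l$ and $r=0$ gives $X_{q+1}=zX_q$ for a number $z$ independent of $q$. Given this, (Y2) is equivalent to
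$$\psi^R_k(u)=\psi_k^L(u)\,\frac{u-z+c_{kl}}{u-z-c_{kl}}\quad\text{for all }k.$$
These equations hold for $R=L+(l,z)$. They determine the $A_k^R$, even as quotients of monic polynomials. Indeed, the ratios $N_k$ of two solutions satisfy $N_0=N_n=1$ and $N_{k+1}(u)N_{k-1}(u)=N_k(u-\hf)N_k(u+\hf)$. If $x$ has maximal real part among the zeros and poles of all $N_k$, then for some $k$ the point $x+\hf$ is a zero or pole of the right side only. So all $N_k$ equal $1$. The case of $\xi^-$ is the same.

Now substitute \eqref{modes} into the other relations. The sums are finite on each $V_L$, so the Vandermonde determinant lets us separate the terms. In (Y1), the terms $[e_s,f_t]$ with $s\neq t$ change the tableau and must vanish. The remaining terms say that
$$\psi_k^L(u)=1+\sum_z\frac{[e_{(k,z)},f_{(k,z)}]}{u-z}\quad\text{on }V_L.$$
So (Y1) is equivalent to (R1). For $s=(k,z)$ and $t=(l,w)$, relation (Y3) becomes $(z-w-c_{kl})e_se_t=(z-w+c_{kl})e_te_s$, together with the reversed relation for $f$. Hence (Y3) and (Y4) together are equivalent to (R2).

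For $\xi^+$, relation (Y5) becomes
\begin{equation}\label{serre}
(XY+YX)Z-2XZY-2YZX+Z(XY+YX)=0,
\end{equation}
where $X=e_{(k,z)}$, $Y=e_{(k,z')}$, $Z=e_{(k\pm1,w)}$. Assume (R2). If $z=z'$, every term is zero. If the three sites form a triangle, \eqref{serre} is the first relation in (R3). In the remaining case put $x=z-w$ and $y=z'-w$. By (R2), each of the six monomials is one and the same operator multiplied by three factors:
$$x-y\pm1,\qquad x\mp\hf,\qquad y\mp\hf.$$
The upper signs are taken when $X$ is to the left of $Y$, when $X$ is to the left of $Z$, and when $Y$ is to the left of $Z$, respectively. So \eqref{serre} follows from the identity
$$(x-y)(2xy+\hf)=(x-y+1)(x-\hf)(y+\hf)+(x-y-1)(x+\hf)(y-\hf).$$
For $\xi^-$ one reverses all products.

Thus the families $e_s,f_s$ correspond to the actions of $Y(\mathfrak{sl}_n)$ with the prescribed $\kappa_{kr}$. A $U$-module structure with $\sm_LV_L=0$ gives such an action through $\phi$. Conversely, extend such an action to $Y(\gl_n)$ by letting a central element $a$ act as $\phi(a)\bmod\sm_L$, which depends only on the top row. Then every $a\in\mathcal A$ acts on $V_L$ as $\phi(a)\bmod\sm_L$. In particular $t_{11}^{(r)}$ acts as zero for $r\geq2$. Since $E_{11}$ generates the adjoint module of $\gl_n$, all $t_{ij}^{(r)}$ with $r\geq2$ act as zero. So the action factors through $\phi$, and $\sm_LV_L=0$.
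\end{proof}

Submodules of a tame module are graded, and the $e_s,f_s$ are the graded components of $E_{k,k+1},E_{k+1,k}$. Hence the submodules are the graded subspaces stable under all $e_s,f_s$, and homomorphisms commute with these operators. From (R1) and \eqref{change} we also get:
\begin{equation}\label{forced}
\text{if $s\to t$ and both are poles of $L$, then $e_sV_L=f_tV_L=0$.}
\end{equation}

\section{Irreducible tame modules}\label{sec-irr}

\subsection{Multiplicity one}

\begin{lemma}\label{lem-poles}
Let $V$ be an irreducible tame module. If $s$ is not a pole of $L$, then $e_sV_L=f_sV_L=0$.
\end{lemma}

\begin{proof}
For $R$ in the support, give the restrictions of $e_s$ and $f_s$ to $V_R$ the degree $1-p_R(s)\geq0$. The relations are then homogeneous by \eqref{change}. Indeed, for $s\neq t$ both $e_sf_t$ and $f_te_s$ have degree $2-p_R(s)-p_R(t)-\omega(s,t)$ on $V_R$. Both $e_sf_s$ and $f_se_s$ have degree $2-2p_R(s)$, which is zero if $\rho_R(s)\neq0$. The case of (R2) is clear. Each monomial in (R3) has degree $2-p_R(s)-p_R(s')-p_R(t)$.

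So for $\tau\in\C^\times$, multiplying each operator of degree $d$ by $\tau^d$ gives an irreducible tame module $V^\tau$ with the same support. Assume $V_L\neq0$. By Theorem \ref{thm-known}(i), $V_L$ is finite dimensional and the $V^\tau$ fall into finitely many isomorphism classes. Let $X$ be a monomial of degree $d>0$ which maps $V_L$ to itself. Its trace on $V_L^\tau$ is $\tau^d\operatorname{tr}X$ and takes finitely many values. Hence $\operatorname{tr}X=0$.

Since $V$ is irreducible, the monomials mapping $V_L$ to itself span $\End V_L$ by Burnside's theorem. Those of positive degree span a two-sided ideal of traceless operators, so this ideal is zero. Now suppose that $s$ is not a pole of $L$ and $e_sv\neq0$ for some $v\in V_L$. By irreducibility, some monomial $X$ takes $e_sv$ to a nonzero vector of $V_L$. But $Xe_s$ has positive degree, a contradiction. The same applies to $f_s$.
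\end{proof}

Call a nonzero $v\in V_L$ \emph{pure} if, for each pole $s$ of $L$, one of $e_sv,f_sv$ is zero. By (R1) the other one is then nonzero. The \emph{sign} of the pole $s$ is $+$ if $e_sv\neq0$, and $-$ if $f_sv\neq0$. By \eqref{forced}, adjacent poles $s\to t$ have the signs $-$ and $+$, respectively.

\begin{proposition}\label{prop-pure}
Let $V$ be a direct sum of irreducible tame modules with the same top row. Then every nonzero $V_L$ contains a pure vector. A pure vector generates an irreducible submodule whose multiplicities are at most $1$.
\end{proposition}

\begin{proof}
Take a nonzero $v\in V_L$ and go through the poles $s$ of $L$ one at a time. If $e_sv\neq0$, replace $v$ by $f_se_sv$. The new vector is killed by $f_s$, and it is nonzero because $e_sf_se_sv=\rho_{L+s}(s)e_sv$. The condition at a pole $t$ treated earlier is preserved. If $t$ is adjacent to $s$, it holds by \eqref{forced}. Otherwise $e_t$ and $f_t$ commute with $e_s$ and $f_s$ up to nonzero scalars. So we end with a pure vector.

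Let $v\in V_L$ be pure and $e_sv\neq0$. Then $s$ is a pole by Lemma \ref{lem-poles}, and $f_se_sv=-\rho_L(s)v\neq0$. The vector $e_sv$ is again pure. To see this, let $t$ be a pole of $L+s$. If $t=s$, use $e_s^2=0$. If $t$ is adjacent to $s$, use \eqref{forced}. Otherwise $t$ is a pole of $L$, and we commute $e_t$ or $f_t$ past $e_s$. The same holds for $f_sv$. Thus $Uv$ is spanned by the nonzero vectors obtained from $v$ by monomials, and each of them is pure and generates $Uv$.

Let $v',v''$ be two of these vectors, and take a shortest monomial mapping $\C v'$ onto $\C v''$. If $e_s$ and $f_t$ stand next to each other in it, then $s\neq t$, since $e_sf_s$ and $f_se_s$ act on pure vectors by scalars. So they may be interchanged. Consequently the $e$'s and the $f$'s may be shuffled arbitrarily, keeping the order among the $e$'s and among the $f$'s. In particular any $e_s$ can be brought next to any $f_t$, so no site occurs both with $e$ and with $f$.

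If $v'$ and $v''$ belong to the same tableau, then each site occurs equally often with $e$ and with $f$, because this is the net number of entries crossing it. So the monomial is empty and $\C v'=\C v''$. Hence the multiplicities of $Uv$ are at most $1$, and $Uv$ is irreducible.
\end{proof}

\begin{corollary}\label{cor-signs}
Main Theorem {\rm(i)} holds. An irreducible tame module $V$ with $V_L\neq0$ is determined up to isomorphism by the signs of the poles of $L$.
\end{corollary}

\begin{proof}
The first claim is immediate. If nonzero vectors $v\in V_L$ and $v'\in V_L'$ have the same signs, then $(v,v')$ is pure in $V\oplus V'$. It generates an irreducible submodule which projects onto both summands.
\end{proof}

\subsection{Ascending paths}
For the rest of this section $V$ is an irreducible tame module with support $\Omega$. If $e_sV_R\neq0$, we call the passage from $R$ to $R+s$ an \emph{up-move} at $s$, and its reverse a \emph{down-move}. There is exactly one move from $R\in\Omega$ at each pole of $R$, and there are no others. Any two elements of $\Omega$ are joined by a \emph{path} of moves, and the length of a shortest one is their \emph{distance}. A path is \emph{ascending} if it consists of up-moves and \emph{descending} if it consists of down-moves.

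\begin{lemma}\label{lem-short}
In a shortest path, the up-moves and the down-moves may be shuffled arbitrarily. The site of an up-move is neither equal nor adjacent to the site of a down-move.
\end{lemma}

\begin{proof}
Only non-adjacency was not shown in the proof of Proposition \ref{prop-pure}. Shuffle so that a down-move at $t$ is followed directly by an up-move at $s$. At the intermediate tableau both $s$ and $t$ are poles with sign $+$, so they are not adjacent.
\end{proof}

Consider an ascending path with sites $s_1,\ldots,s_N$. Let $\prec$ be the partial order on its moves generated by $i\prec j$ whenever $i<j$ and the sites $s_i,s_j$ are equal or adjacent. This is the heap of the path \cite{Vi}. By (R2), the moves can be performed in any order compatible with $\prec$. In particular, the moves in any interval of this poset can be made consecutive. If $j$ covers $i$, then (R2) therefore forces $s_i\to s_j$, and we call $s_j-s_i$ the \emph{direction} of the cover.

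Three consecutive up-moves never go round a triangle. For their product would be one of the monomials in (R3). The other two monomials begin at sites adjacent to the first site, where no up-move is possible, and so (R3) would fail.

\begin{lemma}\label{lem-swap}
Suppose that a saturated chain from $i$ to $k$ has directions $\theta_1,\ldots,\theta_r$. Then every permutation of this sequence is the sequence of directions of a saturated chain from $i$ to $k$.
\end{lemma}

\begin{proof}
It suffices to interchange the directions $\theta\neq\theta'$ of a chain of two covers $i\prec j\prec k$. We use induction on the size of the interval from $i$ to $k$.

The sites $s_i,s_j,s_k$ form a triangle, so the interval contains a fourth element. This element is incomparable with $j$. Hence there is a saturated chain from $i$ to $k$ which avoids $j$. Its directions add up to $\theta+\theta'$. So for some $r\geq0$ it has $r+1$ steps in each of the directions $\theta,\theta'$ and $r$ steps in the third direction.

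Moves at the same site are comparable. Therefore a saturated chain which starts from $i$ in direction $\theta$ passes through $j$. If $r=0$, our chain must then have the directions $\theta',\theta$, as required. If $r\geq1$, any two consecutive covers in it span a smaller interval. By induction we can rearrange it to start with $\theta$. This gives a chain of at least four covers from $j$ to $k$, which is impossible since $k$ covers $j$.
\end{proof}

\subsection{Frozen entries}
Define a common subtableau $F_V$ of all $R\in\Omega$ by
$$F_V(k,x)=\min_{R\in\Omega}R(k,x),$$
and put $m_R=R-F_V$.

\begin{lemma}\label{lem-01}
The function $m_R$ takes only the values $0$ and $1$.
\end{lemma}

\begin{proof}
The number $R(k,x)$ is changed only by moves at $a=(k,x-\hf)$ and $b=a+\alpha$. Suppose that its values at two tableaux differ by at least $2$, and join them by a shortest path. By Lemma \ref{lem-short}, the moves at $a$ and $b$ are all up-moves or all down-moves. After shuffling, and reversing if necessary, we get an ascending path in which the numbers of moves at $a$ and at $b$ differ by at least $2$. It contains two moves at one of these sites with no move at the other site between them.

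The directions of a saturated chain joining these two moves add up to zero, so $\alpha$ is among them. By Lemma \ref{lem-swap} we can put $\alpha$ first if the site is $a$, and last if the site is $b$. This produces a move at the other site between the two, a contradiction.
\end{proof}

It follows that an up-move at $s$ changes $(m_R(s^l),m_R(s^r))$ from $(1,0)$ to $(0,1)$.

\begin{lemma}\label{lem-free}
If $s$ is a pole of $R\in\Omega$, then $m_R(s^u)=m_R(s^d)=0$.
\end{lemma}

\begin{proof}
We treat $s^u$; for $s^d$ interchange $\beta$ and $\gamma$. Since $m_R$ vanishes on rows $0$ and $n$, we may assume that $s^u$ is not in the top row. The number $m_R(s^u)$ is raised by up-moves at $a=s+\beta$ and lowered by up-moves at $b=a+\alpha$. Both sites are adjacent to $s$.

Suppose the claim fails. Choose $R,R'\in\Omega$ at minimal distance such that $s$ is a pole of $R$, $m_R(s^u)=1$ and $m_{R'}(s^u)=0$. By minimality, every shortest path from $R$ to $R'$ has two properties. Its first move is at a site adjacent to $s$, and its last move is its only move at $a$ or $b$. By the second property and Lemma \ref{lem-short}, such a path is ascending or descending.

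Suppose it is ascending, so that its last move is at $b$. By the first property $s$ has sign $-$ at $R$, and we can put an up-move at $s$ in front of the path. A saturated chain from this move to the last one has total direction $\alpha+\beta$, so it contains $\alpha$. Putting $\alpha$ last gives a move at $a$, a contradiction.

Suppose it is descending. Then the reversed path starts at $a$ and has no move at $b$. Now $s$ has sign $+$ at $R$, so we can append an up-move at $s$. A saturated chain from the first move to this one has total direction $\alpha+\gamma$. Putting $\alpha$ first gives a move at $b$, again a contradiction.
\end{proof}

\begin{proposition}\label{prop-dom}
The subtableau $F_V$ is dominant.
\end{proposition}

\begin{proof}
For $s=(k,z)$, let $\pi(s)\in\Z$ be the order of vanishing of $P_k$ at $z$. Then
\begin{equation}\label{p-m}
p_R(s)=m_R(s^l)+m_R(s^r)-m_R(s^u)-m_R(s^d)-\pi(s).
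\end{equation}
If $s$ is a pole of some $R\in\Omega$, then $\pi(s)=0$ by Lemmas \ref{lem-01} and \ref{lem-free}. So assume that $p_R(s)\leq0$ for all $R\in\Omega$. To prove $\pi(s)\geq0$, it suffices to find $R$ with $m_R(s^u)=m_R(s^d)=0$.

Suppose there is none. Choose $R,R'$ at minimal distance with $m_R(s^u)=0$ and $m_{R'}(s^d)=0$. In every shortest path from $R$ to $R'$, the first move is the only one that changes $m(s^u)$, and the last move changes $m(s^d)$. By Lemma \ref{lem-short} such a path is ascending or descending. Interchanging $R$ with $R'$ and $\beta$ with $\gamma$ if necessary, we may assume it is ascending. Its first move is then at $s+\beta$ and its last move is at $s-\beta$.

Any minimal move of the heap can be performed first, so the first move is the only minimal one. Hence a saturated chain joins it to the last move. This chain has total direction $-2\beta=2\alpha+2\gamma$, and we can make it start with $\alpha,\gamma$. It then contains a move at $s+\beta+\alpha+\gamma=s$. So $s$ is a pole of some tableau in $\Omega$, a contradiction.
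\end{proof}

\section{Classification of irreducible tame modules}\label{sec-class}

For any dominant $F\subset R$, formula \eqref{p-m} holds with $m_R=R-F$. It says that $p_R(k,z)$ is the number of mobile entries of row $k$ at $z\pm\hf$ minus the number of separators of row $k$ at $z$.

\begin{proposition}\label{prop-exist}
If $(L,F)$ is admissible, then \eqref{formulas} makes $V(L,F)$ an irreducible tame module. A pole $s$ has sign $+$ if $s^l$ carries a mobile entry, and sign $-$ if $s^r$ does.
\end{proposition}

\begin{proof}
Let $R\in\cB=\cB(L,F)$. The pair $(R,F)$ is admissible. Mobile entries of one row which differ by integers keep their order, so different shifts give different tableaux. By admissibility $p_R(s)\leq1$ for every $s=(k,z)$. Equality holds exactly when one of $s^l,s^r$ carries a mobile entry and $z$ is not a separator of row $k$. This is also the condition for that entry to be able to cross $z$ within $\cB$.

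Let $e_s$ and $f_s$ be the summands of \eqref{formulas} in which an entry crosses $z$. Their coefficients are nonzero whenever the move stays in $\cB$. We check the relations of Proposition \ref{prop-dict}.

\emph{Equal sites.} Clearly $e_s^2=f_s^2=0$, and both operators vanish on $T(R)$ if $s$ is not a pole. Let $e_sT(R)\neq0$ and write $M_k(u)=(u-z+\hf)N(u)$. Then $f_se_s$ on $T(R)$ and $e_sf_s$ on $T(R+s)$ both act by
$$-\frac{P_k(z)M_{k+1}(z)M_{k-1}(z)}{N(z-\hf)N(z+\hf)}=-\rho_R(s)=\rho_{R+s}(s).$$
This gives (R1) for $s=t$.

\emph{Adjacent sites.} Let $s\to t$. Since $p_R\leq1$, formula \eqref{change} shows that $s$ is not a pole of $R+t$ and $t$ is not a pole of $R-s$. Hence $e_se_t=f_tf_s=0$. It also shows that no tableau in $\cB$ admits up-moves at both sites, or down-moves at both sites. Hence $e_sf_t$, $f_te_s$, $e_tf_s$ and $f_se_t$ all vanish.

\emph{Distinct non-adjacent sites} $s=(k,z)$ and $t=(l,w)$. A move at one site does not affect the possibility of a move at the other, and the two moves involve different entries. Only those factors in \eqref{formulas} which involve both entries depend on the order of the moves. There are none if $|k-l|>1$. Otherwise we may assume $l\in\{k,k+1\}$. With $d=z-w$, the products of these factors are as follows.
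$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
&e_se_t&e_te_s&f_tf_s&f_sf_t&e_sf_t&f_te_s\\ \hline
l=k&\frac{-1}{d(d-1)}&\frac{-1}{d(d+1)}&\frac{-1}{d(d-1)}&\frac{-1}{d(d+1)}&\frac{-1}{d(d-1)}&\frac{-1}{d(d-1)}\\
l=k+1&d-\hf&d+\hf&\hf-d&-\hf-d&\frac14-d^2&\frac14-d^2
\end{array}
$$
For $l=k+1$ there are no such factors in $e_tf_s$ and $f_se_t$. This completes the proof of (R1) and (R2).

\emph{Triangles.} In the notation of \eqref{triangle}, the entry moved by $e_t$ is a separator of row $k$. It lies at $z$ before the move and at $z+1$ after it. So in a nonzero product, the move at $t$ precedes the one at $s$ and follows the one at $s'$. This leaves only $e_se_te_{s'}$. If that product were nonzero on $T(R)$, then $z-\hf$ and $z+\hf$ would both be mobile in $R$. There would then be two separators at $z$, and $e_t$ removes only one of them. So all monomials in the $e$'s in (R3) vanish. Reversing the moves gives the same for the $f$'s.

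Thus $V(L,F)$ is a tame module with multiplicities one. For irreducibility we must join any $R,R'\in\cB$ by moves. Among the mobile entries of $R$ that are smaller than their counterparts in $R'$, choose $y$ with maximal real part. A separator at $y+\hf$ would have to be a mobile entry which is also smaller than its counterpart, contrary to the choice of $y$. So $y$ can be increased by $1$. Entries that are too large are treated symmetrically, and we reach $R'$ in finitely many steps.
\end{proof}

\begin{lemma}\label{lem-recognize}
Let $V$ be an irreducible tame module with support $\Omega$. Let $F$ be a dominant subtableau of all $R\in\Omega$ such that $R-F$ takes only the values $0$ and $1$. Then $(L,F)$ is admissible and $V\simeq V(L,F)$ for every $L\in\Omega$.
\end{lemma}

\begin{proof}
There is a move at each pole $s$. So exactly one of $s^l,s^r$ carries a mobile entry, and this entry determines the sign of $s$.

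Suppose admissibility fails. Choose $R\in\Omega$ and mobile entries $y,y'$ of a row $k$ which violate it, with $y'-y\in\Z_{>0}$ minimal. No mobile entry of row $k$ lies between them, and at most one separator does. If $y'=y+1$, then $(k,y+\hf)$ is a pole with mobile entries on both sides, which is impossible. Otherwise one of the sites $(k,y+\hf)$, $(k,y'-\hf)$ has no separator and is therefore a pole. The move there brings $y$ and $y'$ closer, contradicting minimality.

So $(L,F)$ is admissible, and $V\simeq V(L,F)$ by Proposition \ref{prop-exist} and Corollary \ref{cor-signs}.
\end{proof}

\begin{proof}[Proof of Main Theorem {\rm(ii)} and {\rm(iii)}]
Let $(L,F)$ be admissible and let $F\subset F'\subset L$ with $F'$ dominant. We claim that
\begin{equation}\label{stuck}
F'\subset F_{V(L,F)}.
\end{equation}
Suppose $F'\subset R$ for some $R\in\cB(L,F)$, and consider a move from $R$ at $s=(k,z)$. There is no separator at $z$. If the moving entry belonged to $F'-F$, then the function $P_k$ of $F'$ would have a pole at $z$. So $F'$ is contained in the next tableau too, and \eqref{stuck} follows.

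Let $V$ be an irreducible tame module with $V_L\neq0$. By Lemma \ref{lem-01}, Proposition \ref{prop-dom} and Lemma \ref{lem-recognize}, the pair $(L,F_V)$ is admissible and $V\simeq V(L,F_V)$. By \eqref{stuck}, $F_V$ is a maximal dominant subtableau of $L$, so $F_V\in\cF(L)$. Conversely, let $F\in\cF(L)$. Then $F_{V(L,F)}$ is a dominant subtableau of $L$ containing $F$, so it equals $F$. This proves (ii).

If $V$ is irreducible and non-critical, it is tame by Theorem \ref{thm-known}(ii), and Lemma \ref{lem-recognize} applies to $\Ftop$. Conversely, let $(L,\Ftop)$ be admissible. Then $V(L,\Ftop)$ is non-critical. At each pole $s$ of $L$ only one of $L(s^l),L(s^r)$ is nonzero, and this forces the sign of $s$ in every irreducible tame module. Corollary \ref{cor-signs} completes the proof of (iii).
\end{proof}

\begin{corollary}\label{cor-relation}
Every irreducible non-critical Gelfand-Tsetlin module is a relation module. In particular, Conjecture 1 of \cite{FRZ} holds.
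\end{corollary}

\begin{proof}
The module is $V(L,\Ftop)$. It has the classical action on the shifts of $L$ which satisfy the same inequalities between adjacent rows as $L$. The separators of row $k$ are the entries of rows $k\pm1$.

Consider two consecutive entries of row $k<n$ with integer difference. At least one separator between them lies in row $k+1$. Otherwise there would be two such entries in row $k-1$ with no entry of row $k$ between them, and so on down to row $1$, which has only one entry. So the two entries are separated either by an entry of row $k+1$ and an entry of row $k-1$, or by two entries of row $k+1$. This is the condition under which \cite[Theorem 4.33]{FRZ} shows that the inequalities satisfied by $L$ define a relation module.
\end{proof}

\section{The number of tame modules with a given character}\label{sec-count}

\subsection{Segments}
An \emph{interval} is a set $[a,b]=\{a,a+1,\ldots,b\}\subset\C$, and we write $[a]$ for $[a,a]$. We identify the position $(k,x)$ with the interval of size $n-k+1$ centered at $x$. We identify the site $(k,z)$ with the interval of size $n-k$ centered at $z$. For a site $t=[a,b]$ we then have
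$$t^u=[a,b],\quad t^l=[a-1,b],\quad t^r=[a,b+1],\quad t^d=[a-1,b+1].$$

Let $F$ be dominant and put $P_0=F_1$. To each root $z$ of $P_k$, $0\leq k\leq n-1$, attach the interval of size $n-k$ centered at $z$. We call these intervals, with their multiplicities, the \emph{segments} of $F$. Then
\begin{equation}\label{segments}
F[a,b]\ \text{is the number of segments of $F$ containing }[a,b].
\end{equation}
Indeed, both sides vanish on intervals of size greater than $n$. By the definition of $P_k$ and inclusion--exclusion, for both sides the expression $F(t^u)-F(t^l)-F(t^r)+F(t^d)$ is the multiplicity of the segment $t$. In particular the segments partition the top row, and their sizes add up to $n$.

By Corollary \ref{cor-signs}, an element $F\in\cF(L)$ is determined by its signs at the poles of $L$. At a pole $t$ the positions $t^u,t^d$ carry no mobile entry. So if $t$ has sign $+$ for $F$ and sign $-$ for $F'$, then
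\begin{equation}\label{flip}
F(t^u)=F'(t^u),\quad F(t^d)=F'(t^d),\quad F'(t^l)-F(t^l)=F(t^r)-F'(t^r)=1.
\end{equation}
If the signs agree, then $F$ and $F'$ agree at all four positions. We call $t$ \emph{ambiguous} if it takes both signs on $\cF(L)$. By \eqref{forced}, no pole is adjacent to an ambiguous one. All these notions are symmetric under $x\mapsto-x$, which interchanges the signs.

\begin{example}\label{ex}
\rm Let $q=\lfloor n/3\rfloor$. For $i=1,\ldots,q$ put $c_i-1,c_i,c_i+1$ in the top row and $c_i-\hf,c_i+\hf$ in row $n-1$. Choose the $c_i$ and all remaining entries pairwise incongruent modulo $\hf\Z$. By \eqref{segments}, a maximal dominant subtableau freezes exactly one of $c_i\pm\hf$ for each $i$, and nothing else below the top row. All $2^q$ choices are admissible, since no two mobile entries of a row differ by an integer. So $|\cF(L)|=2^q$.

Each of these modules is critical when $q\geq1$, because the mobile entry can move onto the frozen one. For $n=3$ we get two tame modules with a common character. Both belong to the list of irreducible $\mathfrak{sl}_3$-modules in \cite{FGR3}.
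\end{example}

\subsection{Regular central characters}

\begin{proposition}\label{prop-regular}
If the entries of the top row of $L$ are distinct, then $L$ has at most $n/3$ ambiguous poles. Hence $|\cF(L)|\leq2^{\lfloor n/3\rfloor}$.
\end{proposition}

\begin{proof}
The segments of each $F\in\cF(L)$ are now disjoint. Let $t=[a,b]$ be ambiguous. By \eqref{segments} and \eqref{flip}, $t$ lies in a segment of every $F$. This segment contains $b+1$ but not $a-1$ if the sign is $+$, and $a-1$ but not $b+1$ if the sign is $-$. So $[a-1,b+1]$ consists of at least three entries of the top row. It suffices to show that these intervals are disjoint for distinct ambiguous poles.

Suppose that $t'=[a',b']$ is a second ambiguous pole and that $[a'-1,b'+1]$ meets $[a-1,b+1]$. The interval $t'$ always lies in a segment, so it contains neither $\{a-1,a\}$ nor $\{b,b+1\}$. The same holds with $t$ and $t'$ interchanged. Hence $t$ and $t'$ are disjoint, and we may assume $a'\in\{b+1,b+2\}$.

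Choose $F$ for which $t$ has sign $+$, and let $[a,c]$ be its segment containing $t$. Let $\ell=c-a+1$, so that $\ell\geq b-a+2$. Either $c=b'$ or $c=a'-1$. In both cases $[c,c+1]$ lies in a segment of some element of $\cF(L)$, but in no segment of $F$. So it is a mobile entry for $F$. For the same reason $[a-1,a]$ is a mobile entry.

For $i=1,\ldots,\ell$ we construct two consecutive mobile entries of size $i+1$ inside $[a-1,c+1]$, with no mobile entry of size $i$ between them. For $i=1$ take $[a-1,a]$ and the next mobile entry. Given the pair for some $i<\ell$, the sites between its members are intervals of size $i$ inside $[a,c]$. They are not segments of $F$. So the two separators required by admissibility are mobile entries of size $i+2$, and we take two consecutive ones among these as the next pair.

The left end of the first member of the pair does not decrease with $i$. For $i=\ell$ the pair can only be $[a-1,c]$, $[a,c+1]$. So this left end is $a-1$ throughout. Taking $i=b-a+2$, we find that $t^d=[a-1,b+1]$ carries a mobile entry. This is impossible at a pole.
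\end{proof}

\subsection{Arbitrary central characters}

\begin{proposition}\label{prop-general}
For every tableau $L$ we have $|\cF(L)|\leq2^{\lfloor n/2\rfloor}$.
\end{proposition}

\begin{proof}
List the poles of $L$ in order of non-increasing size. For $F\in\cF(L)$, let $D(F)$ be the set of poles $t$ for which some $F'\in\cF(L)$ has the same signs as $F$ before $t$ and the opposite sign at $t$. We call such an $F'$ a \emph{witness} for $t$. The sign sequences are the leaves of a binary tree in which the path to $F$ has $|D(F)|$ branch points. So it suffices to prove $2|D(F)|\leq n$. We do this by assigning ends of segments of $F$ to the elements of $D(F)$.

Let $t=[a,b]\in D(F)$ have sign $+$ and witness $F'$. Let $g(y)=F[a,y]-F[a-1,y]$ be the number of segments of $F$ which start at $a$ and contain $y$, and define $g'$ likewise for $F'$. By \eqref{flip}, $g(b+1)=g'(b+1)+1$. Order the segments starting at $a$ by non-increasing size, and assign to $t$ the left end of the one with number $g(b+1)$. This segment contains $[a,b+1]$. If $[a,b_1]$ is a pole with $b_1>b$, it precedes $t$, so
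$$g(b_1+1)=g'(b_1+1)\leq g'(b+1)<g(b+1).$$
Hence different poles receive different left ends. Symmetrically, poles in $D(F)$ with sign $-$ receive different right ends.

A pole $t=[z]\in D(F)$ of size $1$ receives a second end. Suppose it has sign $+$ and witness $F'$; the other case is symmetric. Let $h(y)$ and $h'(y)$ count the segments of $F$ and $F'$ which end at $z-1$ and contain $y$. By \eqref{flip}, $h(z-1)=h'(z-1)+1$. Any pole $[a_1,z-1]$ has size at least $2$, since $[z-1]$ is adjacent to $t$. So it precedes $t$, and
$$h(a_1-1)=h'(a_1-1)\leq h'(z-1)<h(z-1).$$
Thus the right end of the last, shortest, segment ending at $z-1$ has not been assigned yet. We assign it to $t$.

Give weight $2$ to the end assigned to a pole of size at least $2$, and weight $1$ to each of the two ends assigned to a pole of size $1$. The total weight is $2|D(F)|$. It remains to see that no segment carries more weight than its size.

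This is clear for size at least $4$. It holds for size $2$, because ends of weight $2$ lie on segments of size at least $3$. A segment $[a,a+2]$ cannot carry weight $4$, since the sites $[a,a+1]$ and $[a+1,a+2]$ are adjacent.

Finally, the ends of a segment $[x]$ can be assigned only to $[x-1]$ with sign $-$ and to $[x+1]$ with sign $+$. Suppose both poles lie in $D(F)$ with these signs. By symmetry let $[x+1]$ be the later one, with witness $F'$. For $F'$ both signs are $-$, so $[x-1,x]$ and $[x+1,x+2]$ are mobile and $[x,x+1]$ is not. There is no separator at the pole $[x+1]$, so $F'$ has at least two separators at $[x]$. Hence $p_L([x])\leq-1$. For $F$ both $[x-1,x]$ and $[x,x+1]$ are mobile, so $F$ has at least three separators at $[x]$. At most one of them is a mobile entry. Therefore $[x]$ occurs at least twice as a segment of $F$, and the two ends can be taken on different copies.
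\end{proof}

Propositions \ref{prop-regular} and \ref{prop-general} and Example \ref{ex} prove Main Theorem (iv).

\end{document}
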